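# A short proof of the Bowen–Hoff–Ioana theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof that every nontrivial Bernoulli extension of an ergodic non-amenable equivalence relation contains the orbits of a free ergodic action of $\mathbb F_2$. The generators are built from products of random transpositions. Freeness follows from a count of cycles, and ergodicity from a comparison of forward and backward Birkhoff averages.

## 1. Introduction

Let $\mathcal R$ be a countable probability measure preserving (pmp) equivalence relation on a standard probability space $(X,\mu)$. Write $[x]$ for the class of $x$ and $[\mathcal R]$ for the full group. Given a standard probability space $(K,\kappa)$, put
$$X_K=\{(x,\omega):x\in X,\ \omega\in K^{[x]}\},\qquad d\mu_\kappa(x,\omega)=d\kappa^{[x]}(\omega)\,d\mu(x).$$
The $\sigma$-algebra is generated by the maps $(x,\omega)\mapsto x$ and $(x,\omega)\mapsto\omega(\theta x)$, for $\theta\in[\mathcal R]$. The *Bernoulli extension* $\mathcal R_K$ is the pmp equivalence relation that relates $(x,\omega)$ to $(y,\omega)$ for all $y\in[x]$.

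**Theorem.** *Suppose that $\mathcal R$ is ergodic and non-amenable and that $\kappa$ is not a point mass. Then there are $\mathbf a,\mathbf b\in[\mathcal R_K]$ that generate an essentially free action of $\mathbb F_2$, with $\mathbf a$ ergodic.*

This contains both assertions of the main theorem of Bowen, Hoff and Ioana [BHI, Theorem A]. They obtain a free ergodic action when $\kappa$ is non-atomic. They obtain one for every nontrivial $\kappa$ if $\mathcal R$ has infinite fundamental group, or has an ergodic subrelation of infinite index that is non-amenable or normal.

### Previous proofs

Gaboriau and Lyons [GL] proved the corresponding result for the shift on $[0,1]^\Gamma$, for any countable non-amenable group $\Gamma$. The proof in [BHI] follows their scheme:

1. Find a percolation with infinitely many infinite clusters.
2. Get ergodicity from the indistinguishability theorem [LS, AL].
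3. Use the theory of cost [G, KM] to extract an ergodic treeable subrelation of cost greater than $1$.
4. Get an action of $\mathbb F_2$ from Hjorth's theorem [H].

To handle small base spaces, [BHI] also uses the isomorphism theorems of Ornstein and Thouvenot.

For groups, the simplest route I know is Thom's [T]. It replaces step 1 by a short cycle count for the minimal spanning forest. It still needs a theorem of Chifan and Ioana [CI] for ergodicity, and cost and Hjorth's theorem to produce the action. Kun [Ku] proved a Lipschitz version using the Lovász local lemma.

Bowen [B] treated all nontrivial Bernoulli shifts of non-amenable groups, using finitary random interlacements, the reduction in [GL], and [CI]. He remarks that his techniques can be combined with those of [BHI] to cover all Bernoulli extensions.

### What is new

The statement above was therefore anticipated in [B], and the contribution here is the proof. It uses no percolation theorem, indistinguishability theorem, cost or entropy theory, and neither [H] nor [CI]. One construction handles all base spaces, and the only inputs are the textbook facts in Section 2.

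We group points into blocks and draw a random red and blue graph on the blocks, in which most vertices lie on no cycle. Multiplying the transpositions along the red edges gives a permutation $a$, and the blue edges give $b$. Their first-return maps to a suitable set generate a free action. Flipping one edge can attach the past of one $a$-orbit to the future of another, which forces $a$ to be ergodic on the union of its infinite orbits.

Several ideas are borrowed. Bounding cycles by an operator norm is in the spirit of [BS], and appears in [T, Ku, BHI]. The permutations are a variant of the random stirring (interchange) process. Comparing past and future averages is Hopf's classical argument. El Alami, Pete and Timár [EPT] used the rewiring of infinite branches to prove that infinite cycles of the interchange process are indistinguishable, and Lemma 6 is a statement of that kind. The use of conjugates in Section 6 comes from [GL, Proposition 14].

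## 2. Preliminaries

We discard invariant null sets without comment, and use these standard facts.

* **(F1)** Let $\mathcal S$ be an ergodic countable pmp relation on a non-atomic space. Any Borel set can be carried onto any other of the same measure by an element of $[\mathcal S]$ [KM, §7]. Also, $[\mathcal S]$ contains an ergodic element [Ke, Theorem 3.5].
* **(F2)** (Mass transport.) If $F\ge0$ is a Borel function on a countable pmp relation, then $\int\sum_zF(y,z)\,dy=\int\sum_zF(z,y)\,dy$ [FM].
* **(F3)** A Borel graph of maximum degree $d<\infty$ has a proper Borel vertex colouring with $d+1$ colours [KST, Proposition 4.6].
* **(F4)** For an invertible pmp transformation, the forward and backward averages of a bounded function both converge, a.e. and in $L^2$, to its orthogonal projection onto the invariant functions. The first-return map to a non-null set is an invertible measure preserving map of that set. It is ergodic if the original transformation is.

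Give $\mathcal R$ its usual measure, the integral of the counting measures on the classes, and let $[\mathcal R]$ act on the first coordinate. Recall from [CFW] that $\mathcal R$ is *amenable* if $L^\infty(\mathcal R)$ has an $[\mathcal R]$-invariant state that equals $\mu$ on functions of the first coordinate.

From now on $\mathcal R$ and $\kappa$ are as in the Theorem. In particular, $\mu$ is non-atomic. We include the usual proof of the following Kesten-type criterion.

**Lemma 1.** *For every $\varepsilon>0$ there are $\theta_1,\dots,\theta_n\in[\mathcal R]$ such that, for almost every class $C$, the operator $M\xi(x)=\frac1n\sum_i\xi(\theta_ix)$ on $\ell^2(C)$ has norm at most $\varepsilon$.*

*Proof.* For a nonempty finite symmetric set $S\subset[\mathcal R]$, let $M_S$ be the average of the corresponding unitaries on $L^2(\mathcal R)$. It is self-adjoint, and $|\langle M_S\xi,\xi\rangle|\le\langle M_S|\xi|,|\xi|\rangle$.

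Suppose $\|M_S\|=1$ for all $S$. Then there is a net of unit vectors $\xi$ that is asymptotically $[\mathcal R]$-invariant. A weak\* cluster point $\Phi$ of the states $f\mapsto\int f|\xi|^2$ is an invariant state. For $E\subset X$, the number $\Phi(1_E)$ depends only on $\mu(E)$, by (F1). Being additive and monotone, it equals $\mu(E)$. This contradicts non-amenability.

Hence $\|M_S\|<1$ for some $S$. A high power of $M_S$ is an average of the required form with norm at most $\varepsilon$. Since $L^2(\mathcal R)=\int^\oplus\ell^2([x])\,d\mu(x)$, the same bound holds on almost every class. ∎

Call a function on $X_K$ *local* if it has the form
$$f(x,\omega)=h\big(x,\omega(\psi_1x),\dots,\omega(\psi_dx)\big),$$
with $\psi_i\in[\mathcal R]$ and $h$ bounded, real and Borel. Local functions are dense in real $L^2(X_K)$. Since the $\psi_i$ are injective, changing finitely many values of $\omega$ changes $f(x,\omega)$ for only finitely many $x$ in the class.

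## 3. A random graph with few cycles

**Parameters.** Fix $\varepsilon=10^{-3}$ and take $\theta_1,\dots,\theta_n$ from Lemma 1. Split $K$ into two sets of positive measure, and let $q<1$ be the larger of their measures. Choose $\ell$ with
$$q^\ell\le\min\{\varepsilon,\ 1/(5\ell n)\},$$
and put $m=5\ell$ and $N=mn$.

The space $K^\ell$ splits into $2^\ell$ product cells, each of positive measure at most $q^\ell$. Fix one of them and call it the *special cell*. Separately, distribute all the cells among $N$ bins, always putting the next cell in a currently lightest bin. This partitions $K^\ell$ into bins of measure at most $2/N$. Index the bins by the pairs $(j,i)$ with $0\le j<m$ and $1\le i\le n$.

**Blocks.** By (F1), there are $r\in[\mathcal R]$ and $Y\subset X$ such that $Y,rY,\dots,r^{m-1}Y$ partition $X$. Define $\pi:X\to Y$ by $\pi(r^jy)=y$ for $y\in Y$ and $0\le j<m$. Choose an ergodic $T\in[\mathcal R|_Y]$. It is aperiodic, since $\mu$ is non-atomic.

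Let $\tilde Y=\{(y,\omega)\in X_K:y\in Y\}$, and let $\nu$ be the normalized restriction of $\mu_\kappa$ to $\tilde Y$.

**Lemma 2.** *The map $\tilde T(y,\omega)=(Ty,\omega)$ is ergodic on $\tilde Y$. Consequently $\mathcal R_K$ is ergodic.*

*Proof.* Let $f$ be local, and put $\bar f(y)=\int f(y,\omega)\,d\kappa^{[y]}(\omega)$. For fixed $y$ and all large $j$, the functions $f(y,\cdot)$ and $f(T^jy,\cdot)$ depend on disjoint sets of labels. By dominated convergence,
$$\langle f\circ\tilde T^j,f\rangle-\langle\bar f\circ T^j,\bar f\rangle\to0.$$
Taking Cesàro means, we see that the projection of $f$ onto the $\tilde T$-invariant functions has squared norm $(\int f\,d\nu)^2$. It is therefore constant. By density, $\tilde T$ is ergodic. The second assertion follows because $\tilde Y$ meets every $\mathcal R_K$-class. ∎

**The graph.** Define a multigraph $G$ on $Y$. For each $y\in Y$ it has:

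* a *line edge* from $y$ to $Ty$;
* for each *type* $c\in\{1,2,3,4\}$ and each pair $(j,i)$ as above, an *arrow* from $y$ to $\pi(\theta_ir^jy)$.

Exactly $N$ arrows of each type leave each vertex, and exactly $N$ enter it. Line edges and arrows of types 1 and 2 are *red*. Arrows of types 3 and 4 are *blue*. Paths, cycles and degrees ignore orientations. Cycles are simple, and include loops and pairs of parallel edges.

Fix a class $C$ and a labelling $\omega\in K^C$, and put $V=C\cap Y$. Each $y\in V$ owns five disjoint *packets* of labels,
$$\omega_c(y)=\big(\omega(r^{c\ell+j}y)\big)_{0\le j<\ell}\in K^\ell,\qquad c=0,\dots,4.$$
Declare the line edge from $y$ *open* if $\omega_0(y)$ lies in the special cell. For each $c\ge1$, open exactly one arrow of type $c$ from $y$, namely the one indexed by the bin containing $\omega_c(y)$. Let $H=H(\omega)$ be the graph of open edges on $V$, and write $\deg$ for degree in $H$.

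The graph $H$ does not depend on a base point in $C$. Identifying its vertex $y$ with $(y,\omega)$, we may regard it as a Borel multigraph on $\tilde Y$ whose edges join $\mathcal R_K$-equivalent points.

Call a vertex *bad* if it lies on a cycle of $H$, and *good* otherwise. Then:

$$\text{distinct edges of $H$ at a good vertex $y$ lead to distinct components of $H-y$.}\tag{1}$$

A good vertex is *red-infinite* if it lies in an infinite component of the forest formed by the good vertices and the open red edges between them. Define *blue-infinite* in the same way.

**Lemma 3.** *The vertices that are both red-infinite and blue-infinite form a non-null subset of $\tilde Y$.*

*Proof.* Fix a class $C$ and let $\omega$ be random. Give arrows the weight $w=2/N$ and line edges the weight $w=\varepsilon$. Edges controlled by different packets are independent, and two edges controlled by the same packet are never both open. So for every finite set $E$ of edges,
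$$\mathbb P(\text{all of $E$ is open})\le w(E):=\prod_{e\in E}w(e).\tag{2}$$

Let $P(y,z)$ be $1/N$ times the number of arrows of a given type from $y$ to $z$. The matrix $P$ is doubly stochastic. Moreover $P=J^*MJ$, where $J\xi=m^{-1/2}\,\xi\circ\pi$ is an isometry from $\ell^2(V)$ into $\ell^2(C)$. Hence $\|P\|\le\varepsilon$. The weighted adjacency matrix of $G$ on $V$ is
$$Q=8(P+P^*)+\varepsilon(T+T^{-1}),$$
where $T$ is viewed as a permutation matrix. So $\|Q\|\le18\varepsilon$, and the row sums of $Q$ are at most $17$.

Let $\gamma$ be a cycle of $G$ through $y$. If $\gamma$ is open, it contributes $2$ to $\deg y$. Applying (2) to $\gamma$, and to $\gamma$ together with each other edge at $y$, gives
$$\mathbb E\big[(1+\deg y)\,1_{\gamma\text{ open}}\big]\le(3+17)\,w(\gamma).$$
The cycles of length $k$ through $y$ have total weight at most $Q^k(y,y)\le(18\varepsilon)^k$. Sum over $\gamma$ and integrate over $y$. The set $B\subset\tilde Y$ of bad vertices then satisfies
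$$\int_B(1+\deg)\,d\nu\le20\sum_{k\ge1}(18\varepsilon)^k<\frac12.\tag{3}$$

Let $W$ be the set of good vertices that are not red-infinite. A finite component $F$ of the red forest has $|F|-1$ edges, while $2|F|$ open red arrows start in $F$. So more than $|F|$ of these arrows end at bad vertices. Send one unit of mass along each such arrow, taken in equal shares from the vertices of $F$. Each vertex of $W$ sends mass at least $1$, and each bad vertex receives at most its degree. By (F2),
$$\nu(W)\le\int_B\deg\,d\nu.$$
Now (3) gives $\nu(B\cup W)<1/2$. So the red-infinite vertices have measure greater than $1/2$. The same argument applies to blue. ∎

## 4. Two permutations

Apply (F3) to the graph in which two edges of $G$ are adjacent if they share an endpoint, treating line edges and arrows separately. This partitions the non-loop edges of $G$ into finitely many Borel matchings $E_0,\dots,E_{t-1}$, where $E_0\cup E_1\cup E_2$ is exactly the set of line edges.

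Given $\omega$, let $s_i$ be the involution of $V$ that swaps the endpoints of each open red edge in $E_i$ and fixes all other vertices. Put
$$a=s_{t-1}\cdots s_1s_0.$$
Define $b$ in the same way from the open blue edges. We also write $a$ and $b$ for the maps $(y,\omega)\mapsto(ay,\omega)$ and $(y,\omega)\mapsto(by,\omega)$. They belong to $[\mathcal R_K|_{\tilde Y}]$, so they preserve $\nu$.

To follow $a$ one swap at a time, define a permutation of the set of *states* $V\times\mathbb Z/t\mathbb Z$ by
$$\alpha(y,i)=(s_iy,\,i+1).$$
Thus $\alpha^t(y,0)=(ay,0)$.

**Lemma 4.** *Red-infinite vertices have infinite $a$-orbits. Blue-infinite vertices have infinite $b$-orbits.*

*Proof.* Let $O$ be a finite $\alpha$-orbit. It projects to a closed walk, with pauses, along open red edges.

Suppose $(y,i)\in O$ and $y$ is good. We claim that $(y,i+1)\in O$. This is clear if $s_iy=y$. Otherwise the walk leaves $y$ along an edge of $E_i$, and by (1) it first returns along the same edge. That edge can be crossed only in a step from time $i$ to time $i+1$, so the walk returns in the state $(y,i+1)$.

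Hence $O$ contains every state over $y$, and so the walk visits every red neighbour of $y$ in $H$. By induction it visits the whole component of $y$ in the red forest. That component is therefore finite. The proof for blue is the same. ∎

By Lemma 3 and non-atomicity, we can fix a Borel set $Z$ of vertices that are both red-infinite and blue-infinite, with $\mu_\kappa(Z)=1/k$ for some integer $k$. Let $a_Z$ and $b_Z$ be the first-return maps to $Z$.

**Lemma 5.** *The maps $a_Z,b_Z$ generate a free action of $\mathbb F_2$ on $Z$.*

*Proof.* By Lemma 4, nonzero powers of $a_Z$ and $b_Z$ have no fixed points. Suppose some nontrivial word has a fixed point. After conjugation, we may assume that it is an alternating product of an even number of such powers.

Applying its factors in turn gives a cyclic sequence $z_0,z_1,\dots,z_{2j}=z_0$ of good vertices. Consecutive terms are distinct, and are joined alternately by red and blue simple paths in $H$. The two paths at $z_i$ begin with different edges, since their colours differ. By (1), $z_i$ separates $z_{i-1}$ from $z_{i+1}$ in $H$.

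Choose $z_i$ as far from $z_0$ as possible in $H$. Shortest paths from $z_0$ to $z_{i-1}$ and to $z_{i+1}$ both avoid $z_i$. This is a contradiction. ∎

## 5. Ergodicity

**Lemma 6.** *The map $a$ is ergodic on the union $U\subset\tilde Y$ of its infinite orbits.*

*Proof.* Let $f$ be local, and let $f^*$ be the limit of its averages under $a$. By (F4) and density, it suffices to show that $f^*$ is a.e. constant on $U$. The first-return map of $\tilde T$ to $U$ is ergodic, by Lemma 2. So it suffices to prove that almost surely

$$f^*(y,\omega)=f^*(y',\omega)\quad\text{if $y,y'$ lie in one $T$-orbit and have infinite $a$-orbits.}\tag{4}$$

*Step 1: flipping edges.* To a line edge $e=\{y,Ty\}\in E_i$, associate the transposition $\tau_e$ of the states $(y,i)$ and $(Ty,i)$. Call it a *switch*. Distinct switches have disjoint supports. Flipping $e$ from open to closed, or from closed to open, replaces $\alpha$ by $\alpha\tau_e$.

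Define a bounded function on states by $\varphi(y,0)=t\,f(y,\omega)$ and $\varphi(y,i)=0$ for $i\ne0$. Its limiting averages under $\alpha$ are those of $f$ under $a$. We claim that the following holds almost surely.

> $(*)$ For every finite product $\tau$ of switches, the forward and backward means of $\varphi$ along each infinite orbit of $\alpha\tau$ exist and are equal.

Call a labelling of $C$ *typical* if the forward and backward averages of $f$ under $a$ have a common limit at every vertex of $V$. By (F4), for almost every class, almost every labelling is typical.

Fix such a class and a finite set $D$ of line edges, and resample the packets that control $D$. By Fubini's theorem, for almost every $\omega$ the resampled labelling is almost surely typical. With positive probability it flips every edge of $D$, since the special cell has measure strictly between $0$ and $1$.

So there is a typical $\omega'$ that differs from $\omega$ in finitely many labels and whose permutation of states is $\alpha\prod_{e\in D}\tau_e$. Since $f$ is local, replacing $\omega$ by $\omega'$ changes $\varphi$ at only finitely many states. This does not affect means along an infinite orbit. There are countably many sets $D$, so $(*)$ follows.

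*Step 2: linking orbits.* Fix $\omega$ satisfying $(*)$. Call two distinct $\alpha$-orbits *adjacent* if a switch exchanges a state of one with a state of the other. For states $u,v$, write $u\approx v$ if their orbits are equal or are joined by a chain of adjacent orbits.

For $i\in\{0,1,2\}$, the states $(y,i)$ and $(s_iy,i)$ are equal or are exchanged by a switch. Also $\alpha(s_iy,i)=(y,i+1)$. Hence $(y,0)\approx(y,1)\approx(y,2)$ for every $y$. If the line edge from $y$ lies in $E_i$, it follows that
$$(y,0)\approx(y,i)\approx(Ty,i)\approx(Ty,0).$$

Thus, for $y,y'$ as in (4), the orbits of $(y,0)$ and $(y',0)$ are joined by a chain without repetitions. Cut this chain at its infinite orbits. It remains to consider a chain of distinct orbits $O_0,\dots,O_p$ in which exactly $O_0$ and $O_p$ are infinite, and to show that $\varphi$ has the same mean on these two.

*Step 3: splicing.* Let $\tau_j$ be a switch linking $O_{j-1}$ to $O_j$. Composing a permutation with a transposition that links an infinite orbit to a finite one inserts the finite orbit into the infinite one, and leaves the other orbits unchanged. So $\beta=\alpha\tau_1\cdots\tau_{p-1}$ has an orbit obtained from $O_0$ by inserting the finitely many states of $O_1,\dots,O_{p-1}$. Also $\beta=\alpha$ on $O_p$.

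Write $\tau_p=(u\ v)$ with $u\in O_{p-1}$ and $v\in O_p$. Then $\beta\tau_p$ has the infinite orbit
$$\dots,\ \beta^{-2}u,\ \beta^{-1}u,\ u,\ \alpha v,\ \alpha^2v,\ \dots$$
Its backward mean is the mean on $O_0$, and its forward mean is the mean on $O_p$. By $(*)$ they are equal. This proves (4). ∎

## 6. Proof of the Theorem

Since $Z\subset U$, Lemma 6 shows that $a_Z$ is ergodic. It remains to pass from $Z$ to all of $X_K$. Put
$$g_i=b_Z^{\,i}\,a_Z\,b_Z^{-i},\qquad 0\le i\le k.$$
The corresponding elements of $\mathbb F_2$ freely generate a subgroup of rank $k+1$. By Lemma 5, no nonempty reduced word in $g_0,\dots,g_k$ has a fixed point in $Z$.

By Lemma 2 and (F1), we can identify $X_K$ with $Z\times\{1,\dots,k\}$ so that each $(z,i)$ is $\mathcal R_K$-equivalent to $z$. Define $\mathbf a,\mathbf b\in[\mathcal R_K]$ by
$$\mathbf a(z,i)=\begin{cases}(z,i+1),&i<k,\\ (g_0z,1),&i=k,\end{cases}\qquad\qquad\mathbf b(z,i)=(g_iz,i).$$
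The map $\mathbf a$ is ergodic, since it is a tower over the ergodic map $g_0=a_Z$.

Suppose a word $w$ in $\mathbf a,\mathbf b$ has a fixed point. After conjugating by a power of $\mathbf a$, we may assume that this point is $(z,1)$. The exponent sum of $\mathbf a$ in $w$ is then divisible by $k$. So, in $\mathbb F_2$, we can write $w$ as a reduced word in
$$\mathbf a^k\quad\text{and}\quad\mathbf a^{1-i}\,\mathbf b\,\mathbf a^{i-1}\quad(1\le i\le k).$$
These elements act on $Z\times\{1\}$ as $g_0$ and $g_1,\dots,g_k$, respectively. The same reduced word in the $g_i$ fixes $z$, so it is empty. Hence $w=1$, and the action is free. ∎

**Remark.** Let $\Gamma$ be a countable non-amenable group, and let $\mathcal R$ be the orbit relation of a nontrivial Bernoulli shift $L^\Gamma$. Then $\mathcal R_K$ is the orbit relation of $(L\times K)^\Gamma$. Taking $L=K=[0,1]$ gives the Gaboriau–Lyons theorem. If one also uses Seward's theorem that Bernoulli shifts of equal base entropy are isomorphic [S], one recovers the main theorem of [B].
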